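\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\En{\mathcal E}
\newcommand\bn{\mathbf n}

\title[Log-Concavity of $q$-Stirling Numbers]{Set Partitions, Flows, and the Log-Concavity of $q$-Stirling Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the coefficients of every $q$-Stirling number of the second kind form a log-concave sequence. This was conjectured by Wachs and White in 1991. In particular, these polynomials are unimodal. It follows that the set partition statistics which generate them, including the one built by Prasad and Ram from the interlacing number, have log-concave distributions. The Betti numbers of the varieties of spanning line configurations are log-concave as well.

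The proof expresses the log-concavity defect as a quadratic form in an electrical flow between consecutive ranks of a product of chains. We bound this form below by a sum of positive semidefinite tridiagonal forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In this paper, we study the coefficients of the $q$-Stirling numbers of the second kind. These polynomials go back to Carlitz \cite{Car}. They are determined by $S_q(n,k)=\delta_{nk}$ when $nk=0$ and the recurrence
\begin{equation}\label{eq:rec}
S_q(n,k)=S_q(n-1,k-1)+[k]_q\,S_q(n-1,k),
\end{equation}
where $[k]_q=1+q+\dotsb+q^{k-1}$. For example,
\[
S_q(5,3)=6+8q+7q^2+3q^3+q^4 .
\]
A sequence $a_0,\dotsc,a_N$ of positive numbers is \emph{log-concave} if $a_j^2\geq a_{j-1}a_{j+1}$ for $0<j<N$. Our main result settles a conjecture of Wachs and White \cite{WW}.

\begin{theorem}\label{thm:main}
For all $n\geq k\geq 1$, the coefficients of $S_q(n,k)$ form a log-concave, and hence unimodal, sequence.
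\end{theorem}

Our starting point is the work of Prasad and Ram \cite{PR} on subspace profiles. They show that $(q-1)^{n-k}S_q(n,k)$ counts the $k$-dimensional subspaces of $\mathbf F_q^n$ that generate $\mathbf F_q^n$ under a diagonal matrix with distinct diagonal entries. They also prove that
\begin{equation}\label{eq:PR}
S_q(n,k)=\sum_{\mathcal A}q^{\iota(\mathcal A)+\sum_i(i-1)(\nu_i-1)}.
\end{equation}
Here $\mathcal A$ runs over the partitions of $[n]=\{1,\dotsc,n\}$ into $k$ blocks, $\nu_1\geq\dotsb\geq\nu_k$ are the block sizes, and $\iota(\mathcal A)$ is the interlacing number. Theorem~\ref{thm:main} says that this statistic has a log-concave distribution, as do the equidistributed statistics of \cite{WW}.

Up to a power of $q$, the polynomials $S_q(n,k)$ are the $q$-rook numbers of staircase boards (Garsia and Remmel \cite{GR}). Lewis and Morales \cite{LM} showed that the $q$-rook numbers of a general Ferrers board need not be unimodal. They also checked the Wachs--White conjecture for $n\leq 250$ \cite[Rem.~8]{LM}; we do not use that computation. To our knowledge, even the unimodality of $S_q(n,k)$ was open. The $q$-log-concavity results of Leroux \cite{Ler} and Sagan \cite{Sag} concern a different property, which compares the polynomials for neighbouring values of $k$.

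In Section~\ref{sec:box} we write the coefficients of $S_q(n,k)$ as the rank sums of an explicit weight on $[k]^{n-k}$.

In Section~\ref{sec:flows} we prove an identity for three consecutive rank sums of an arbitrary weight (Theorem~\ref{thm:identity}). It expresses the log-concavity defect as a local term plus a sum of squares, which we call the energy. The identity is a discrete analogue of the variational formula for marginals of Ball, Barthe and Naor \cite{BBN}. It is also close in spirit to the Bochner identity of Boudou, Caputo, Dai Pra and Posta \cite{BCDP}. Positivity of the local term is the kind of condition that appears in the theory of Lorentzian polynomials \cite{ALOV,BH,BLP}. It fails for our weight (Example~\ref{ex:negative}), so the deficit has to be paid for out of the energy. To do this, we arrange the terms into chains, each of which carries a tridiagonal quadratic form.

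There are two kinds of chains. Free chains are treated in Section~\ref{sec:free}, using an inequality for the function $t-1-\log t$. Boundary chains need additional energy, and Section~\ref{sec:boundary} gives a rule for sharing it among them. In Section~\ref{sec:end} we complete the proof and apply it to the generalized coinvariant algebras of Haglund, Rhoades and Shimozono \cite{HRS}.

\section{$q$-Stirling numbers as rank sums}\label{sec:box}
Fix $m,k\geq 1$ and let $\Omega=[k]^m$. For $e\in\Omega$, write $|e|=e_1+\dotsb+e_m$, and let $e_{(1)}\leq\dotsb\leq e_{(m)}$ be the sorted coordinates of $e$. Let $\Omega_d=\{e\in\Omega\mid |e|=d\}$, and let $\eps_1,\dotsc,\eps_m$ be the standard basis of $\mathbf Z^m$.

\begin{definition}
The \emph{weight} of $e\in\Omega$ is
\[
W(e)=\prod_{r=1}^m\bigl(e_{(r)}+r-1\bigr).
\]
Set $W=0$ outside $\Omega$. The \emph{rank sums} are $Z_d=\sum_{e\in\Omega_d}W(e)$ for $m\leq d\leq mk$.
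\end{definition}

\begin{proposition}\label{prop:box}
We have $m!\,S_q(m+k,k)=\sum_{d=m}^{mk}Z_d\,q^{mk-d}$.
\end{proposition}
\begin{proof}
By \eqref{eq:rec}, $S_q(m+k,k)$ is the complete homogeneous symmetric polynomial of degree $m$ in the quantities $X_j=[k+1-j]_q=\sum_{x=j}^kq^{k-x}$, for $1\leq j\leq k$. Hence
\[
m!\,S_q(m+k,k)=\sum_{i\in\Omega}c(i)X_{i_1}\dotsm X_{i_m}=\sum_{e\in\Omega}q^{mk-|e|}\sum_{i\leq e}c(i).
\]
Here $c(i)=\prod_j(\#\{r\mid i_r=j\})!$, and $i\leq e$ is meant coordinatewise. To evaluate the inner sum, we may assume that $e_1\leq\dotsb\leq e_m$. Choose $i_1,i_2,\dotsc$ in turn. The choice of $i_r$ multiplies $c$ by $1+\#\{s<r\mid i_s=i_r\}$. All the earlier $i_s$ lie in $[e_r]$, so these factors add up to $e_r+r-1$ as $i_r$ runs over $[e_r]$. Thus the inner sum is $W(e)$.
\end{proof}

\begin{example}\label{ex:small}
For $m=k=2$, the weights of $11$, $12$, $21$, $22$ are $2$, $3$, $3$, $6$. So $(Z_2,Z_3,Z_4)=(2,6,6)$ and $S_q(4,2)=3+3q+q^2$.
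\end{example}

\begin{lemma}\label{lem:ratio}
For $e\in\Omega$, let $h(e,r)=e_r-1+\#\{s\mid e_s\leq e_r\}$. If $e_r<k$, then
\[
\frac{W(e+\eps_r)}{W(e)}=1+\frac1{h(e,r)}.
\]
\end{lemma}
\begin{proof}
Sort $e$ so that $e_r$ comes last among the coordinates equal to it. Its factor in $W(e)$ is then $h(e,r)$, and the same ordering sorts $e+\eps_r$.
\end{proof}

\section{Flows between consecutive ranks}\label{sec:flows}
From now on, fix $d$ with $m<d<mk$, and put
\[
\tau=\frac{Z_{d-1}}{Z_d},\qquad \Delta=Z_{d-1}-\tau^2Z_{d+1}=\frac{Z_{d-1}}{Z_d^2}\bigl(Z_d^2-Z_{d-1}Z_{d+1}\bigr).
\]
Our goal is to show that $\Delta\geq0$.

\subsection{An identity for three consecutive rank sums}
An \emph{edge} is a pair $(e,r)$ with $e\in\Omega_{d-1}$ and $e_r<k$. It joins $e$ to $e+\eps_r$, and we give it conductance $W(e+\eps_r)$. The resulting graph on $\Omega_{d-1}\cup\Omega_d$ is connected, since any element of $\Omega_{d-1}$ can be moved closer to any other by a step $e\to e+\eps_r\to e+\eps_r-\eps_s$.

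Let a current $W(e)$ enter at each $e\in\Omega_{d-1}$, and let a current $\tau W(c)$ leave at each $c\in\Omega_d$. The totals agree. Hence there is a potential $\varphi$, unique up to a constant, such that $v(e,r)=\varphi(e+\eps_r)-\varphi(e)$ satisfies
\begin{align}
\sum_{r:\,e_r<k}W(e+\eps_r)\,v(e,r)&=W(e)&&\text{for }e\in\Omega_{d-1},\label{eq:out}\\
\sum_{r:\,c_r\geq2}v(c-\eps_r,r)&=\tau&&\text{for }c\in\Omega_d.\label{eq:in}
\end{align}
Set $v(e,r)=0$ whenever $(e,r)$ is not an edge.

\begin{definition}
For $b\in\Omega_{d+1}$, let $R(b)=\{r\mid b_r\geq2\}$, and define a matrix $A(b)$ by
\[
A_{rs}=v(b-\eps_r-\eps_s,r)\quad\text{for }r,s\in R(b).
\]
A pair $(b,r)$ with $r\in R(b)$ is called a \emph{row}. Its \emph{energy} is
\[
\En(b,r)=\sum_{s\in R(b)}(A_{rs}-\bar A_r)^2,
\]
where $\bar A_r$ is the mean of the entries in row $r$ of $A(b)$.
\end{definition}

\begin{theorem}\label{thm:identity}
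We have
\begin{multline}\label{eq:identity}
\Delta=\sum_{e\in\Omega_{d-1}}\sum_{r,s=1}^m\left(\frac{W(e+\eps_r)W(e+\eps_s)}{W(e)}-W(e+\eps_r+\eps_s)\right)v(e,r)v(e,s)\\
+\sum_{(b,r)}W(b)\,\En(b,r).
\end{multline}
\end{theorem}
\begin{proof}
Fix $b\in\Omega_{d+1}$. By \eqref{eq:in} at $c=b-\eps_s$, every column of $A(b)$ has sum $\tau$. In particular, $\sum_r\bar A_r=\tau$. Writing $\varphi_r=\varphi(b-\eps_r)$, we have $A_{rs}-A_{sr}=\varphi_s-\varphi_r$. Summing over $s$ shows that $\bar A_r+\varphi_r$ does not depend on $r$. Therefore the matrix $B_{rs}=A_{rs}-\bar A_r$ is symmetric. Its rows, and hence its columns, have sum zero. It follows that
\[
\sum_{r,s}A_{rs}A_{sr}=\sum_{r,s}(B_{rs}+\bar A_r)(B_{rs}+\bar A_s)=\tau^2+\sum_r\En(b,r).
\]
Multiply by $W(b)$, sum over $b$, and substitute $e=b-\eps_r-\eps_s$ to get
\[
\sum_{e,r,s}W(e+\eps_r+\eps_s)\,v(e,r)v(e,s)=\tau^2Z_{d+1}+\sum_{(b,r)}W(b)\,\En(b,r).
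\]
On the other hand, \eqref{eq:out} gives
\[
\sum_{e,r,s}\frac{W(e+\eps_r)W(e+\eps_s)}{W(e)}\,v(e,r)v(e,s)=Z_{d-1}.
\]
Subtracting proves the theorem.
\end{proof}

\begin{example}
In Example~\ref{ex:small}, take $d=3$. Both edges have $v=1/3$, both sums in \eqref{eq:identity} equal $2/3$, and $\Delta=2-6/9=4/3$.
\end{example}

Energies will be estimated by means of the following lemma.

\begin{lemma}\label{lem:row}
Suppose that a row has diagonal entry $u$. Suppose also that it has disjoint groups of off-diagonal entries, the $y$th of which consists of $t_y$ entries equal to $u_y$. If $\theta_y\geq0$ and $\sum_y\theta_y\leq1$, then the energy of the row is at least
\[
\sum_y\theta_y\frac{t_y}{t_y+1}(u_y-u)^2 .
\]
\end{lemma}
\begin{proof}
If $\bar A$ is the mean of the row, then the energy is at least
\[
\sum_y\theta_y\bigl((u-\bar A)^2+t_y(u_y-\bar A)^2\bigr).
\]
Minimize each summand over $\bar A$.
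\end{proof}

\subsection{States}
Since $\varphi$ is unique up to a constant, $v$ is invariant under permutations of the coordinates. We may therefore group edges and rows into orbits.

\begin{definition}
The \emph{state} of an edge $(e,r)$ is $E=(x;\bn)$, where $x=e_r$ and $\bn=(n_1,\dotsc,n_k)$ is given by $n_y=\#\{s\neq r\mid e_s=y\}$. The \emph{type} $J$ of a row $(b,r)$ is defined in the same way. Let $\mu(E)$ be the sum of $W(e+\eps_r)$ over the edges with state $E$, and let $\omega(J)$ be the sum of $W(b)$ over the rows of type $J$. We write $v(E)$ and $\En(J)$ for the common values of $v$ and $\En$.
\end{definition}

To a state $E=(x;\bn)$ we attach the parameters
\[
a=n_x,\qquad h=x+n_1+\dotsb+n_x,\qquad T=n_{x+1}+1,
\]
\[
\lambda=\frac h{h+T},\qquad \lambda^-=1-\frac a{h-1}.
\]
Note that $h=h(e,r)\geq a+1$. The fraction $a/(h-1)$ is read as $0$ when $a=0$.

\begin{lemma}\label{lem:V}
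The first sum in \eqref{eq:identity} equals $\sum_E\mu(E)V(E)v(E)^2$, where
\[
V(E)=\begin{cases}(\lambda^--\lambda)/h&\text{if }x<k-1,\\ 1+\lambda^-/h&\text{if }x=k-1.\end{cases}
\]
\end{lemma}
\begin{proof}
Let $(e,r)$ be an edge with state $E$, and let $e_s<k$. The corresponding term is
\[
W(e+\eps_r)\left(\frac{W(e+\eps_s)}{W(e)}-\frac{W(e+\eps_r+\eps_s)}{W(e+\eps_r)}\right)v(e,r)v(e,s).
\]
We evaluate the bracket by Lemma~\ref{lem:ratio}. If $e_s\neq x$, then $h(e+\eps_r,s)=h(e,s)$ and the bracket vanishes. For each of the $a$ indices $s\neq r$ with $e_s=x$, the bracket is $\frac1h-\frac1{h-1}$, and $v(e,s)=v(e,r)$. For $s=r$, the bracket is $\frac1h-\frac1{h+T}$ if $x<k-1$, and $1+\frac1h$ if $x=k-1$. Adding these contributions gives $V(E)$.
\end{proof}

\begin{example}\label{ex:negative}
For $e=(3,3,3)$ and $k\geq5$, we have $a=2$, $h=5$, $T=1$ and $V=-1/15$.
\end{example}

Let $E=(x;\bn)$ be a state, and suppose that $2\leq y\leq k$ and $n_{y-1}\geq1$. Let $\bn^y$ be obtained from $\bn$ by decreasing $n_{y-1}$ and increasing $n_y$ by one. Then
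\[
E^y=(x+1;\bn^y)
\]
is the type of the row $(e+\eps_r+\eps_s,r)$, where $(e,r)$ has state $E$, $s\neq r$ and $e_s=y-1$. A row $(b,r)$ of type $E^y$ has $n_y+1$ columns $s\neq r$ with $b_s=y$, and its entries in these columns all equal $v(E)$. The pair $(E^y,y)$ determines $E$.

Counting the triples $(e,r,s)$ in two ways gives
\[
(n_y+1)\,\omega(E^y)=n_{y-1}\,\mu(E)\,\frac{W(e+\eps_r+\eps_s)}{W(e+\eps_r)}.
\]
By Lemma~\ref{lem:ratio}, the last fraction exceeds $1$, and it equals $h/(h-1)$ when $y=x+1$. Thus
\begin{equation}\label{eq:omega}
(n_y+1)\,\omega(E^y)\geq n_{y-1}\,\mu(E),\qquad T\,\omega(E^{x+1})=\frac{ah}{h-1}\,\mu(E).
\end{equation}

\subsection{Decomposition into chains}
\begin{definition}
If $E=(x;\bn)$ has $x\geq2$ and $a\geq1$, its \emph{predecessor} is the state $E^-=(x-1;\bn^{x+1})$.
\end{definition}

\begin{lemma}\label{lem:pred}
The diagonal entry of a row of type $E^{x+1}$ is $v(E^-)$. Moreover,
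\[
T(E^-)=a,\qquad h(E^-)=h-a-1,\qquad \lambda(E^-)=\lambda^-,\qquad\frac{\mu(E^-)}{T(E^-)}=\frac{\mu(E)}{T}.
\]
\end{lemma}
\begin{proof}
The map $(b,r)\mapsto(b-2\eps_r,r)$ is a bijection from the rows of type $E^{x+1}$ to the edges with state $E^-$. This gives the first assertion, and the first three equalities follow from the definitions. Since $h(b-\eps_r,r)=h-1$, the bijection also gives $\omega(E^{x+1})=\mu(E^-)\,h/(h-1)$. Comparing this with \eqref{eq:omega} yields the last equality.
\end{proof}

A state $(x;\bn)$ is a predecessor if and only if $x+2\leq k$ and $n_{x+2}\geq1$. Its successor is then unique: replace $x$ by $x+1$, and move one unit from $n_{x+2}$ to $n_{x+1}$. So the states are partitioned into maximal sequences $E_1,\dotsc,E_L$ with $E_{i-1}=E_i^-$, which we call \emph{chains}.

\begin{definition}
A chain is \emph{free} if $E_1$ has $a=0$. Otherwise $E_1$ has $x=1$ and $h=a+1\geq2$, and we speak of a \emph{boundary chain}.
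\end{definition}

Given a chain, write $v_i,h_i,T_i,\lambda_i$ for the values at $E_i$, and put $G_i=h_i+T_i$. Let $\lambda_0$ be the value of $\lambda^-$ at $E_1$, so that $\lambda_0=1$ for a free chain and $\lambda_0=0$ for a boundary chain. By Lemma~\ref{lem:pred}, $h_{i+1}=G_i+1$, and $\kappa=\mu(E_i)/T_i$ does not depend on $i$. Define
\[
Q=\sum_{i=1}^LP_iv_i^2+\sum_{i=2}^LC_i(v_i-v_{i-1})^2,
\]
where
\[
P_i=T_iV(E_i),\qquad C_i=T_{i-1}\cdot\frac{h_i}{h_i-1}\cdot\frac{T_i}{T_i+1}.
\]
By Lemma~\ref{lem:V}, and since $T_i\geq1$,
\begin{equation}\label{eq:PC}
P_i\geq p_i:=\Bigl(\frac1{\lambda_i}-1\Bigr)(\lambda_{i-1}-\lambda_i),\qquad C_i\geq\frac{T_{i-1}}2 .
\end{equation}

\begin{proposition}\label{prop:chains}
We have
\[
\Delta\geq\sum_{\text{chains}}\kappa Q+\sum_{J=(2;\mathbf t)}\omega(J)\En(J).
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:V}, the first sum in \eqref{eq:identity} consists of the terms $\kappa P_iv_i^2$. For $E_i=(x;\bn)$ with $i\geq2$, apply Lemma~\ref{lem:row} with a single group to the type $J=E_i^{x+1}$. By \eqref{eq:omega} and Lemma~\ref{lem:pred},
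\[
\omega(J)\En(J)\geq\omega(J)\frac{T_i}{T_i+1}(v_i-v_{i-1})^2=\kappa C_i(v_i-v_{i-1})^2 .
\]
The types used in this way are distinct, and their first coordinates are at least $3$.
\end{proof}

\section{Positivity along a chain}\label{sec:free}
\subsection{An inequality for $t-1-\log t$}
Let $f(t)=t-1-\log t$, where $\log$ is the natural logarithm. This function is positive for $t\neq1$ and decreasing on $(0,1]$. We use the elementary inequality
\begin{equation}\label{eq:log}
2\log z\leq z-1/z\quad\text{for }z\geq1 .
\end{equation}
It implies that
\begin{equation}\label{eq:f}
f(t)\leq f(1/t)\quad\text{and}\quad f(t)\leq\frac{(1-t)^2}{2t}\quad\text{for }0<t\leq1 .
\end{equation}

\begin{lemma}\label{lem:f}
For $\lambda,\lambda'\in(0,1]$ and $0<\delta<1$,
\[
(1+\delta)f(\lambda)-\Bigl(\frac1\lambda-1\Bigr)(\lambda'-\lambda)\leq\frac{f(\lambda')}{1-\delta}.
\]
\end{lemma}
\begin{proof}
Since $(1/\lambda-1)(\lambda'-\lambda)=f(\lambda)-f(\lambda')+f(\lambda'/\lambda)$, the claim is equivalent to
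\begin{equation}\label{eq:tri}
f(\lambda)\leq\frac{f(\lambda')}{1-\delta}+\frac{f(\lambda'/\lambda)}{\delta}.
\end{equation}
This is clear if $\lambda\geq\lambda'$, so suppose that $\lambda<\lambda'$. Let $F(u)=f(e^{-u})=u-1+e^{-u}$. For $u>0$, the inequality $2FF''\leq(F')^2$ is \eqref{eq:log} with $z=e^u$. So $\sqrt F$ is concave on $[0,\infty)$. As it vanishes at $0$, it is subadditive. Together with \eqref{eq:f}, this gives
\[
\sqrt{f(\lambda)}\leq\sqrt{f(\lambda')}+\sqrt{f(\lambda/\lambda')}\leq\sqrt{f(\lambda')}+\sqrt{f(\lambda'/\lambda)}.
\]
Now \eqref{eq:tri} follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The tail of a chain}
For $\alpha,\gamma>0$ and real $u,w$, we have
\begin{equation}\label{eq:series}
\alpha u^2+\gamma(w-u)^2\geq\Bigl(\frac1\alpha+\frac1\gamma\Bigr)^{-1}w^2 .
\end{equation}
Fix a chain of either kind. Put $f_i=f(\lambda_i)$, which is positive for $i\geq1$, and
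\[
Q_i=\sum_{j>i}\bigl(P_jv_j^2+C_j(v_j-v_{j-1})^2\bigr),
\]
so that $Q=P_1v_1^2+Q_1$.

\begin{lemma}\label{lem:tail}
Let $1\leq i\leq L$.
\begin{enumerate}
\item If $h_i\geq2$, then $Q_i\geq-\Phi_iv_i^2$, where
\[
0<\Phi_i:=\frac{f_i}{1-1/G_i-2f_i/T_i}\leq\frac{h_i}{h_i-1}f_i .
\]
\item If $i<L$, then $P_{i+1}v_{i+1}^2+Q_{i+1}\geq-D_iv_{i+1}^2$, where
\[
D_i:=\Bigl(1+\frac1{G_i}\Bigr)f_{i+1}-p_{i+1}\leq\frac{f_i}{1-1/G_i}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:f}, $2f_i/T_i\leq T_i/(h_iG_i)=1/h_i-1/G_i$, which gives the bounds on $\Phi_i$. The bound on $D_i$ is Lemma~\ref{lem:f} with $\delta=1/G_i$.

For the rest, use downward induction on $i$, starting from $Q_L=0$. Let $i<L$. Since $h_{i+1}=G_i+1\geq3$, part (1) for $i+1$ gives part (2) for $i$. If $h_i\geq2$, then \eqref{eq:PC} gives
\[
\frac1{\Phi_i}+\frac1{C_{i+1}}\leq\frac{1-1/G_i}{f_i}.
\]
By \eqref{eq:series}, $\Phi_iv_i^2+C_{i+1}(v_{i+1}-v_i)^2\geq D_iv_{i+1}^2$. Adding part (2) proves part (1).
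\end{proof}

\subsection{Free chains}
\begin{proposition}\label{prop:free}
For every free chain, $Q\geq0$.
\end{proposition}
\begin{proof}
Here $p_1=(1-\lambda_1)^2/\lambda_1>0$, so we may assume that $L\geq2$. If $h_1\geq2$, then $p_1\geq2f_1\geq\Phi_1$ by \eqref{eq:f}, and Lemma~\ref{lem:tail}(1) applies.

Suppose that $h_1=1$, and write $G=G_1=T_1+1$. By \eqref{eq:series} and Lemma~\ref{lem:tail}(2), it suffices to show that $D_1\leq(1/p_1+1/C_2)^{-1}$.

If $G\geq3$, then
\[
\frac1{p_1}+\frac1{C_2}\leq\frac G{(G-1)^2}+\frac{2G}{G^2-1}\leq\frac3{G-1},\qquad D_1\leq\frac{G\log G}{G-1}-1 .
\]
For $G=3$, the last expression is less than $0.65<2/3$. For $G\geq4$, apply \eqref{eq:log} with $z=\sqrt G$ to see that it is at most $\sqrt G-1\leq(G-1)/3$.

If $G=2$, put $z=1/\lambda_2=1+T_2/3$. Then
\[
\Bigl(\frac1{p_1}+\frac1{C_2}\Bigr)^{-1}=\frac{3T_2}{8T_2+2},\qquad D_1=\frac32\log z-\frac12\Bigl(z-\frac1z\Bigr).
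\]
For $T_2=1$, the first quantity is $0.3$, and $D_1<0.14$. For $T_2\geq2$, the first quantity is at least $1/3$. The maximum of $D_1$ over $z\geq1$ is attained at $z=(3+\sqrt5)/2$, and is less than $0.326$.
\end{proof}

\section{Boundary chains}\label{sec:boundary}
For a boundary chain, $p_1=-T_1/G_1$ is negative. We make up for this with the rows of type $(2;\mathbf t)$ left over in Proposition~\ref{prop:chains}, whose diagonal entries are $0$. Throughout this section, the first state of a boundary chain is written $E=(1;\bn)$, and
\[
h=h_1=n_1+1\geq2,\qquad T=T_1=n_2+1,\qquad G=h+T .
\]

\subsection{Sharing the energy of a row}
\begin{definition}
The \emph{shares} $\theta_y(J)$, for $2\leq y\leq k$, of a type $J=(2;\mathbf t)$ are defined as follows. If $t_1=0$, then $\theta_2=1$ and the other shares are $0$. If $t_1\geq1$, then $\theta_2=1/2$ and $\theta_3=1/4$, while for $y\geq4$ the share $\theta_y$ is the Lebesgue measure of the set of $\rho\in[1/4,1/2]$ for which $y$ is the least index $z\geq4$ satisfying
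\begin{equation}\label{eq:threshold}
\frac{t_{z-1}+1}{t_z+1}\geq\rho .
\end{equation}
\end{definition}

The shares of a type add up to at most $1$. Define the \emph{supply} of a boundary chain by
\[
\sigma=\frac{\beta_hT}{T+1}+T\sum_{y=3}^k\theta_y(E^y)\,\rho_y,\qquad\text{where }\rho_y=\frac{n_{y-1}}{n_y+2}.
\]
Here $\beta_2=2$ and $\beta_h=h/2$ for $h\geq3$. Terms with $n_{y-1}=0$ are omitted.

\begin{lemma}\label{lem:supply}
We have
\[
\sum_{J=(2;\mathbf t)}\omega(J)\En(J)\geq\sum_{\text{boundary chains}}\kappa\sigma v_1^2 .
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:row} to each $J$, grouping the columns $s\neq r$ by the value of $b_s$. The $y$th group of $J=E^y$ contributes
\[
\omega(E^y)\,\theta_y(E^y)\,\frac{n_y+1}{n_y+2}\,v(E)^2 .
\]
Now use \eqref{eq:omega} and $\mu(E)=\kappa T$. For $y\geq3$, the contribution is at least $\kappa T\theta_y(E^y)\rho_yv_1^2$. For $y=2$, since $a=h-1$, it equals $\kappa\,\theta_2(E^2)\,hTv_1^2/(T+1)$. The type $E^2$ has $t_1=h-2$, so $\theta_2(E^2)\,h=\beta_h$.
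\end{proof}

\begin{definition}
A boundary chain is \emph{steep} if either $k=2$, or $k\geq3$, $n_3\geq39$ and $\rho_y<1/2$ for all $4\leq y\leq k$.
\end{definition}

The inequality $\rho_y<1/2$ implies that $n_y-1\geq2(n_{y-1}-1)$. Hence
\begin{equation}\label{eq:growth}
n_y>38\cdot2^{y-3}\quad\text{if $n_3\geq39$ and $\rho_z<1/2$ for all $4\leq z\leq y$.}
\end{equation}

\begin{lemma}\label{lem:sigma}
If a boundary chain is not steep, then
\[
\sigma\geq\sigma_h(T):=\frac{\beta_hT}{T+1}+\min\Bigl\{\frac{T(T-1)}{160},\frac T{15}\Bigr\}.
\]
\end{lemma}
\begin{proof}
We have $k\geq3$, and each type $E^y$ with $y\geq3$ has $t_1=n_1\geq1$. If $n_3\leq38$, then the term $y=3$ contributes $T(T-1)/(4(n_3+2))\geq T(T-1)/160$ to $\sigma$.

Suppose that $n_3\geq39$. Let $Y\geq4$ be the least index with $\rho_Y\geq1/2$. For $4\leq z<Y$, let $I_z$ be the closed interval from $\rho_z$ to $(n_{z-1}+1)/n_z$. Its length is $(1+2\rho_z)/n_z<2/n_z$. By \eqref{eq:growth}, these intervals have total length less than $1/19$.

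Let $\rho\in[1/4,1/2]$ lie in none of the $I_z$, and let $y\geq4$ be the least index with $\rho_y\geq\rho$. Then $y\leq Y$. For $4\leq z<y$ we have $\rho_z<\rho$, and therefore $(n_{z-1}+1)/n_z<\rho$. Write $E^y=(2;\mathbf t)$. Then
\[
\frac{t_{y-1}+1}{t_y+1}=\rho_y\geq\rho,\qquad\frac{t_{z-1}+1}{t_z+1}\leq\frac{n_{z-1}+1}{n_z}<\rho\quad\text{for }4\leq z<y .
\]
So $\rho$ belongs to the set whose measure is $\theta_y(E^y)$, and $\rho_y\geq\rho$. Integrating over all such $\rho$ gives
\[
\sum_{y\geq4}\theta_y(E^y)\rho_y\geq\int_{1/4}^{1/2-1/19}\rho\,d\rho>0.068>\frac1{15}.\qedhere
\]
\end{proof}

\subsection{Chains that are not steep}
\begin{proposition}\label{prop:notsteep}
If a boundary chain is not steep, then $Q+\sigma v_1^2\geq0$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:tail}(1), it suffices to show that $T/G+\Phi_1\leq\sigma$. The function $u\mapsto f(1/(1+u))$ vanishes at $0$ and has derivative $u/(1+u)^2\leq1/4$. Hence $f_1\leq T/(4h)$, and
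\[
\frac TG+\Phi_1\leq M_h(T):=\frac TG+\frac{\log(G/h)-T/G}{1-1/(2h)-1/G}.
\]
By Lemma~\ref{lem:sigma}, we need only prove that $M_h(T)\leq\sigma_h(T)$. The numerator of the last fraction is $f(h/G)$, so $M_h(T)$ decreases with $h$ for fixed $T$. Also, $\sigma_h(T)\geq\sigma_2(T)$ for $h\geq4$. It therefore suffices to treat $h=2$ and $h=3$.

Let $T\geq12$, so that the minimum in $\sigma_h(T)$ is $T/15$. The denominator in $M_h(T)$ is at least $2/3$ for $h=2$ and at least $3/4$ for $h=3$. Bounding the logarithm by its tangent at $G=45/2$ and at $G=20$ respectively, we obtain
\begin{align*}
M_2(T)&\leq\frac32\log\frac G2-\frac T{2G}\leq\frac32\log\frac{45}4+\frac{T-41/2}{15}-\frac37<1.84+\frac T{15},\\
M_3(T)&\leq\frac43\log\frac G3-\frac T{3G}\leq\frac43\log\frac{20}3+\frac{T-17}{15}-\frac4{15}<1.14+\frac T{15}.
\end{align*}
This suffices, because $\beta_2T/(T+1)\geq24/13>1.84$ and $\beta_3T/(T+1)\geq18/13>1.14$.

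The cases $T\leq11$ are shown below, with $M_h$ rounded up and $\sigma_h$ rounded down.
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|ccccccccccc}
T&1&2&3&4&5&6&7&8&9&10&11\\\hline
M_2&0.51&0.89&1.18&1.41&1.61&1.77&1.92&2.05&2.17&2.28&2.38\\
\sigma_2&1.00&1.34&1.53&1.67&1.79&1.90&2.01&2.12&2.25&2.38&2.52\\\hline
M_3&0.32&0.58&0.79&0.98&1.13&1.27&1.39&1.50&1.60&1.70&1.78\\
\sigma_3&0.75&1.01&1.16&1.27&1.37&1.47&1.57&1.68&1.80&1.92&2.06
\end{array}
\]
In each case $M_h(T)<\sigma_h(T)$.
\end{proof}

\subsection{Steep chains}
A steep chain may have a small supply. However, it runs all the way to $x=k-1$, where $V$ is large.

\begin{proposition}\label{prop:steep}
If a boundary chain is steep, then $Q+\sigma v_1^2\geq0$.
\end{proposition}
\begin{proof}
By \eqref{eq:growth}, $n_y\geq1$ for $3\leq y\leq k$. The description of successors then shows that $L=k-1$, and that
\[
T_j=n_{j+1}>38\cdot2^{j-2}\quad\text{for }2\leq j\leq L .
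\]
The last state has $x=k-1$, so $P_L\geq T_L$ by Lemma~\ref{lem:V}. This settles the case $k=2$.

Let $k\geq3$. We have $\sigma+P_1\geq T/(T+1)-T/G\geq0$, and $P_i\geq\lambda_i-1>-1$ for all $i$ by \eqref{eq:PC}. Hence
\[
Q+\sigma v_1^2\geq H-\sum_{i=2}^{L-1}v_i^2,\qquad\text{where }H=T_Lv_L^2+\sum_{j=3}^LC_j(v_j-v_{j-1})^2 .
\]
For $i\geq2$, write $v_i=v_L-\sum_{j>i}(v_j-v_{j-1})$. The Cauchy--Schwarz inequality and \eqref{eq:PC} give $v_i^2\leq H\sum_{j=i}^L2/T_j$. Therefore
\[
\sum_{i=2}^{L-1}v_i^2\leq H\sum_{j\geq2}\frac{2(j-1)}{38\cdot2^{j-2}}=\frac4{19}H\leq H.\qedhere
\]
\end{proof}

\section{Log-concavity}\label{sec:end}
\subsection{Proof of the Wachs--White conjecture}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $S_q(k,k)=1$, we may assume that $m=n-k\geq1$. Let $m<d<mk$. By Proposition~\ref{prop:chains} and Lemma~\ref{lem:supply},
\[
\Delta\geq\sum_{\text{free chains}}\kappa Q+\sum_{\text{boundary chains}}\kappa\,(Q+\sigma v_1^2).
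\]
Every term is nonnegative by Propositions~\ref{prop:free}, \ref{prop:notsteep} and~\ref{prop:steep}. Thus $Z_d^2\geq Z_{d-1}Z_{d+1}$. By Proposition~\ref{prop:box}, the coefficients of $S_q(n,k)$ are the positive numbers $Z_{mk}/m!,\dotsc,Z_m/m!$, and the theorem follows.
\end{proof}

\subsection{Set partitions and spanning line configurations}
Combining Theorem~\ref{thm:main} with \eqref{eq:PR} gives the following result.

\begin{corollary}
Let $a_j$ be the number of partitions $\mathcal A$ of $[n]$ into $k$ blocks with $\iota(\mathcal A)+\sum_i(i-1)(\nu_i-1)=j$. Then $a_0,a_1,\dotsc,a_{(n-k)(k-1)}$ is log-concave.
\end{corollary}

Let $R_{n,k}$ be the quotient of $\mathbf Q[x_1,\dotsc,x_n]$ by the ideal generated by $x_1^k,\dotsc,x_n^k$ and the elementary symmetric polynomials of degrees $n-k+1,\dotsc,n$. Its Hilbert series is obtained by reversing the coefficients of $[1]_q[2]_q\dotsm[k]_q\,S_q(n,k)$ \cite{HRS}. Pawlowski and Rhoades \cite{PaR} showed that $R_{n,k}$, with degrees doubled, is the rational cohomology ring of the variety $X_{n,k}$ of $n$-tuples of lines that span $\mathbf C^k$.

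\begin{corollary}
For all $n\geq k\geq1$, the Hilbert function of $R_{n,k}$ is log-concave. Equivalently, the even Betti numbers of $X_{n,k}$ form a log-concave sequence.
\end{corollary}
\begin{proof}
A product of polynomials with positive log-concave coefficient sequences has the same property \cite[Prop.~2]{Sta}. Apply this to $S_q(n,k)$ and $[1]_q,\dotsc,[k]_q$.
\end{proof}

\end{document}
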